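\documentclass[a4paper,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}

\title{An elementary proof of convergence for non-local curvature flows of plane curves with a general rotation number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nagasawa and Nakamura proved that global solutions of the area-preserving flow, the length-preserving flow and the Jiang--Pan flow converge exponentially to multiply covered circles, and that a negative isoperimetric deficit forces blow-up within an explicit time. We give a short, self-contained proof of both theorems. In the constant-speed parametrization the scaled curvature solves an equation in divergence form, which yields one energy inequality for derivatives of all orders. No interpolation inequality or continuity argument is needed. The proof also gives a common explicit decay rate for all derivatives, and smaller bounds for the blow-up time.
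\\
MSC2020: 53E10, 35K93, 35B40, 53A04
\end{abstract}

\section{Introduction}

This paper concerns the large-time behavior of three non-local flows of closed immersed curves in $\R^2=\mathbb{C}$. Let $f$ be such a curve, parametrized by arc length $s\in\R/L\Z$. We write $\tau=\partial_s f$ for its tangent, $\nu=i\tau$ for its normal and $\kappa=\partial_s\tau\cdot\nu$ for its curvature. The rotation number, the signed area and the deviation of curvature are
\[
 n=\frac1{2\pi}\int_0^L\kappa\,ds,\qquad
 A=-\frac12\int_0^L f\cdot\nu\,ds,\qquad
 \tilde\kappa=\kappa-\frac{2\pi n}{L}.
\]
As in \cite{NN}, we assume $n\ge1$ throughout. Put
\[
 R=2\pi n,\qquad D=L^2-4\pi nA,\qquad I_{-1}=\frac{D}{L^2},\qquad
 I_\ell=L^{2\ell+1}\int_0^L(\partial_s^\ell\tilde\kappa)^2\,ds
\]
for $\ell\ge0$. The isoperimetric deficit $D$ can have either sign when $n>1$.

By a solution we mean a smooth family of immersions $F:\R/\Z\times[0,T)\to\R^2$ satisfying
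\begin{equation}\label{flow}
 \partial_tF=\Bigl(\tilde\kappa-\frac gL\Bigr)\nu ,
\end{equation}
where $g=g(t)$ is one of the following.
\begin{itemize}
\item[(AP)] $g=0$. This is the area-preserving flow.
\item[(LP)] $g=I_0/R$. This is the length-preserving flow.
\item[(JP)] $g=L^2/(2A)-R=D/(2A)$. This is the Jiang--Pan flow, which is defined as long as $A\ne0$.
\end{itemize}
We denote by $f(\cdot,t)$ the arc-length parametrization of $F(\cdot,t)$ with $f(0,t)=F(0,t)$. The solution is global if $T=\infty$.

For convex initial curves with $n=1$, convergence to a circle is due to Gage \cite{G}, Ma--Zhu \cite{MZ} and Jiang--Pan \cite{JP}, respectively. In \cite{NN0,N} convexity was replaced by the assumption that the solution is global. Nagasawa and Nakamura \cite{NN} then treated every $n\ge1$. Their two main results are a bound for $T$ when $I_{-1}(0)<0$, and the exponential convergence of global solutions to an $n$-fold circle. Their proof of convergence uses Fourier identities, the Gagliardo--Nirenberg inequality and a continuity argument which keeps $I_0$ small. For higher derivatives it uses a further interpolation inequality, together with the energy estimates of \cite{NN0,N}.

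Miura \cite{M} later gave another proof for (AP), which covers its higher-order analogues too and needs no assumption on the initial curve; see also Wheeler \cite{W} for the curve diffusion flow. Miura's proof takes one Fourier inequality from \cite{NN}. It then uses interpolation estimates of Dziuk--Kuwert--Sch\"atzle type \cite{DKS}, first to preserve the smallness of $I_0$ and then to control the higher derivatives.

Here we prove both main results of \cite{NN}, as Theorems \ref{blowup} and \ref{convergence}, using only calculus and the inequalities of Cauchy--Schwarz and Wirtinger. We keep the starting point of \cite{NN}, namely
\[
 \frac{dD}{dt}=-2I_0,\qquad 4\pi^2n|I_{-1}|\le I_0 ,
\]
but we obtain the inequality by applying the isoperimetric inequality to a parallel curve. The main simplification comes afterwards. In the variable $x=s/L$, the function $k=L\kappa$ satisfies
\[
 L^2k_t=(k_x+bk)_x ,
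\]
where $b/L$ is the tangential velocity. Since $b$ is a primitive of a quadratic expression in $k$, its supremum is controlled by $L^2$ norms. Leibniz' rule therefore suffices to prove
\[
 L^2\frac{dI_\ell}{dt}+I_{\ell+1}\le C(1+I_\ell)^3I_\ell\qquad(\ell\ge0)
\]
for global solutions. A single induction on $\ell$ turns this into the decay of every $I_\ell$.

The individual devices have earlier sources. The expression of the deficit as the area of a parallel curve is a case of Steiner's formula; see \cite[Remark 4.5]{CR} and \cite{Z}. The description of a moving curve by its length and tangent angle in the constant-speed parameter is familiar from Hou--Lowengrub--Shelley \cite{HLS}. In the induction we divide the energy inequality by a power of $1+I_\ell$, as Foias--Guillop\'e--Temam \cite{FGT} did for the Navier--Stokes equations, and we average in time as in the uniform Gronwall lemma \cite{T}.

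In \S\ref{prelim} we prove the inequalities for a fixed curve and the energy inequality. Blow-up is treated in \S\ref{sec:blowup}, and convergence in \S\ref{sec:global}.

\begin{rem}
The paper \cite{NN} also estimates the rate of blow-up from below. Those estimates play no role in its two main theorems, and we do not discuss them.
\end{rem}

\section{Preliminaries}\label{prelim}

\subsection{Inequalities for closed curves}

Set $\gamma(x)=f(Lx)$ for $x\in\R/\Z$. Integrals without limits are taken over $\R/\Z$ with respect to $x$, and $\|\cdot\|$ is the norm of $L^2(\R/\Z)$. Write
\[
 \gamma_x=Le^{i\theta},\qquad k=\theta_x=L\kappa,\qquad u=k-R=L\tilde\kappa .
\]
Then $\int u=0$ and $I_\ell=\|\partial_x^\ell u\|^2$. Wirtinger's inequality $2\pi\|w-\int w\|\le\|w_x\|$ for periodic functions $w$ shows that
\begin{equation}\label{order}
 I_0\le I_1\le I_2\le\cdots .
\end{equation}
By the fundamental theorem of calculus,
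\begin{equation}\label{sup}
 \|w\|_{L^\infty}\le\|w_x\|_{L^1}\le\|w_x\|\qquad\text{if $w$ has a zero}.
\end{equation}
The following inequalities were proved by Fourier expansion in \cite[Lemmas 2.3 and 2.5]{NN}.

\begin{lem}\label{iso}
We have $4\pi A\le L^2$ and $4\pi^2n|D|\le L^2I_0$.
\end{lem}

\begin{proof}
For any smooth map $z:\R/\Z\to\R^2$, put $\mathcal A(z)=\frac12\int\det(z,z_x)$. This does not change when a constant is added to $z$, so
\begin{equation}\label{hurwitz}
 |\mathcal A(z)|\le\frac12\Bigl\|z-\int z\Bigr\|\,\|z_x\|\le\frac1{4\pi}\|z_x\|^2 .
\end{equation}
The choice $z=\gamma$ gives the first inequality; this is Hurwitz' classical argument. For the second, choose $z=\gamma+r\nu$ with $r=L/R$. From $\nu_x=-k\tau$ we get $z_x=-ru\tau$, and an integration by parts gives
\[
 \mathcal A(z)=\mathcal A(\gamma)+r\int\det(\nu,\gamma_x)+r^2\mathcal A(\nu)
 =A-rL+\frac{r^2R}2=-\frac D{2R}.
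\]
Thus \eqref{hurwitz} becomes $2\pi R|D|\le L^2I_0$.
\end{proof}

\subsection{Estimates along the flows}

Now let $\gamma(x,t)=f(L(t)x,t)$ come from a solution of \eqref{flow}, and choose $\theta$ smooth on $\R\times[0,T)$. A prime denotes $d/dt$. The curve $\gamma(\cdot,t)$ is a reparametrization of $F(\cdot,t)$ with $\gamma(0,t)=F(0,t)$. Hence the two velocities differ by a tangent field vanishing at $x=0$. That is, there is a smooth real function $b$ on $\R/\Z\times[0,T)$ such that
\begin{equation}\label{velocity}
 L\gamma_t=(b+iv)e^{i\theta},\qquad v=u-g,\qquad b(0,t)=0 .
\end{equation}

\begin{lem}\label{evolution}
We have
\begin{gather}
 L^2\theta_t=u_x+bk,\qquad b_x=kv-\int kv, \label{theta}\\
 LL'=Rg-I_0,\qquad A'=g,\qquad D'=-2I_0 . \label{LAD}
\end{gather}
\end{lem}

\begin{proof}
Differentiate $\gamma_x=Le^{i\theta}$ in $t$, and \eqref{velocity} in $x$. Comparing the results, we find
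\[
 LL'+iL^2\theta_t=(b_x-kv)+i(u_x+bk).
\]
Integration of the real part gives $LL'=-\int kv=Rg-I_0$, and \eqref{theta} follows. Finally, $A'=\int\det(\gamma_t,\gamma_x)=-\int v=g$ and $D'=2LL'-2RA'=-2I_0$.
\end{proof}

The next proposition is the only energy estimate that we need.

\begin{prop}\label{energy}
For every integer $\ell\ge0$,
\[
 L^2I_\ell'+I_{\ell+1}\le4\cdot9^\ell\,(R^2+I_\ell)^2(g^2+I_\ell).
\]
\end{prop}

\begin{proof}
By \eqref{theta} we have $L^2u_t=(u_x+bk)_x$. One integration by parts yields
\begin{equation}\label{parts}
 L^2I_\ell'=-2I_{\ell+1}-2\int\partial_x^{\ell+1}u\;\partial_x^\ell(bk)
 \le-I_{\ell+1}+\|\partial_x^\ell(bk)\|^2 .
\end{equation}
Put $P=(R^2+I_\ell)^{1/2}$ and $Q=(g^2+I_\ell)^{1/2}$, and let $0\le j\le\ell$. By \eqref{order} and $\int u=0$,
\[
 \|\partial_x^jk\|\le P,\qquad\|\partial_x^jv\|\le Q .
\]
The function $\partial_x^jb$ has a zero, by \eqref{velocity} if $j=0$ and by periodicity if $j\ge1$. Hence \eqref{sup}, \eqref{theta}, Leibniz' rule and the Cauchy--Schwarz inequality give
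\[
 \|\partial_x^jb\|_{L^\infty}\le\|\partial_x^{j+1}b\|_{L^1}
 \le2\|\partial_x^j(kv)\|_{L^1}\le2^{j+1}PQ .
\]
Using Leibniz' rule once more, we obtain
\[
 \|\partial_x^\ell(bk)\|\le\sum_{j=0}^\ell\binom\ell j2^{j+1}PQ\cdot P=2\cdot3^\ell P^2Q .
\]
Substitution into \eqref{parts} completes the proof.
\end{proof}

\section{Blow-up in finite time}\label{sec:blowup}

We write $L_0$, $A_0$, $D_0$ for the initial values of $L$, $A$, $D$. The second bound in the following theorem is that of \cite[Theorem 3.1]{NN}, and the proof is a variant of the one given there. For (AP), the finiteness of $T$ goes back to Escher--Ito \cite{EI}, who were inspired by Chou \cite{C}.

\begin{thm}\label{blowup}
Consider a solution of {\rm(AP)}, {\rm(LP)} or {\rm(JP)} on $[0,T)$ with $I_{-1}(0)<0$. Then
\[
 T\le\frac{L_0^2}{8\pi^2n}\log\Bigl(1+\frac B{|D_0|}\Bigr)\le\frac{B}{-8\pi^2nI_{-1}(0)},
\]
where
\[
 B=\begin{cases}
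 L_0^2-4\pi A_0&\text{for {\rm(AP)}},\\
 n(L_0^2-4\pi A_0)&\text{for {\rm(LP)}},\\
 L_0^2&\text{for {\rm(JP)}}.
 \end{cases}
\]
\end{thm}

\begin{proof}
By \eqref{LAD}, $D$ stays negative. Hence $A>0$, and $g<0$ in the case (JP). It follows from \eqref{LAD} that $L\le L_0$ in all three cases. Lemma \ref{iso} now gives $|D|'=2I_0\ge8\pi^2nL_0^{-2}|D|$, so that
\[
 |D_0|\bigl(e^{8\pi^2nt/L_0^2}-1\bigr)\le|D|-|D_0|=L_0^2-L^2+4\pi n(A-A_0).
\]
The right-hand side is at most $B$. Indeed, for (AP) we have $A=A_0$ and $L^2\ge4\pi A_0$; for (LP) we have $L=L_0$ and $4\pi A\le L_0^2$; and for (JP) we have $A\le A_0$. This proves the first bound. The second follows from $\log(1+y)\le y$.
\end{proof}

\section{Convergence of global solutions}\label{sec:global}

Throughout this section we fix a global solution of (AP), (LP) or (JP) with $A_0>0$, and set
\[
 \bar L=\sup_{t\ge0}L(t),\qquad\lambda=\frac{4\pi^2n}{\bar L^2}.
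\]
For (AP) and (LP), \eqref{LAD} shows that $\bar L=L_0$. Constants $C$ may depend on the solution and on the order of differentiation, but not on $t$.

\begin{lem}\label{start}
We have $4\pi nA_0\le L^2\le\bar L^2<\infty$ and
\[
 0\le g\le CI_0,\qquad\int_t^\infty I_0\,d\eta\le Ce^{-2\lambda t}.
\]
\end{lem}

\begin{proof}
Theorem \ref{blowup}, applied from an arbitrary initial time, shows that $D\ge0$. Hence $g\ge0$; in the case (JP) we use here that $A$ does not vanish and so remains positive. By \eqref{LAD} we get $A\ge A_0$, and thus $L^2=D+4\pi nA\ge4\pi nA_0$. The bound $g\le CI_0$ is clear for (AP) and (LP). For (JP), Lemma \ref{iso} gives
\[
 g=\frac D{2A}\le\frac{L^2}{A}\,\frac{I_0}{8\pi^2n}
 \le\Bigl(\frac{D_0}{A_0}+4\pi n\Bigr)\frac{I_0}{8\pi^2n}.
\]
Since $D'=-2I_0$ and $D\ge0$, we have
\begin{equation}\label{tail}
 2\int_t^\infty I_0\,d\eta\le D(t).
\end{equation}
Therefore $A'=g$ is integrable on $[0,\infty)$, and $L^2=D+4\pi nA$ is bounded. Now Lemma \ref{iso} gives $D'\le-2\lambda D$, and the last assertion follows from \eqref{tail}.
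\end{proof}

\begin{lem}\label{decay}
For every integer $\ell\ge0$ we have $I_\ell(t)\le Ce^{-2\lambda t}$.
\end{lem}

\begin{proof}
By Lemma \ref{start} and \eqref{order}, $L$ lies between positive constants and $g^2\le CI_\ell^2$. Thus Proposition \ref{energy} implies
\begin{equation}\label{ode}
 I_\ell'+\bar L^{-2}I_{\ell+1}\le C(1+I_\ell)^3I_\ell .
\end{equation}
Suppose that
\begin{equation}\label{hyp}
 \int_t^\infty I_\ell\,d\eta\le Ce^{-2\lambda t}\qquad(t\ge0),
\end{equation}
which holds for $\ell=0$ by Lemma \ref{start}. It suffices to deduce the assertion for $\ell$, and \eqref{hyp} for $\ell+1$.

The function $\phi=1-(1+I_\ell)^{-2}$ satisfies
\[
 \frac{I_\ell}{1+I_\ell}\le\phi\le2I_\ell,
\]
and \eqref{ode} gives $\phi'\le CI_\ell$. Hence, for $t\ge1$,
\[
 \phi(t)=\int_{t-1}^t\bigl\{\phi(\eta)+(\eta-t+1)\phi'(\eta)\bigr\}\,d\eta
 \le C\int_{t-1}^tI_\ell\,d\eta\le Ce^{-2\lambda t}.
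\]
For large $t$ we thus have $\phi\le\frac12$, and so $I_\ell\le\phi/(1-\phi)\le2\phi$. Since $I_\ell$ is continuous on $[0,\infty)$, this proves the assertion for $\ell$. The right-hand side of \eqref{ode} is then at most $Ce^{-2\lambda t}$, and integrating \eqref{ode} over $[t,\infty)$ gives \eqref{hyp} for $\ell+1$.
\end{proof}

To state the convergence theorem in the form of \cite[Theorem 4.1]{NN}, put
\[
 c(t)=\frac1L\int_0^Lf\,ds,\qquad r(t)=\frac L{2\pi n},\qquad
 \hat f(n)=\frac1{\sqrt L}\int_0^Lf\,e^{-2\pi ins/L}\,ds,
\]
and define the phase $\sigma(t)\in\R/L\Z$ and the remainder $\rho$ by
\[
 \hat f(n)=|\hat f(n)|\,e^{2\pi in\sigma/L},\qquad
 f(s,t)=c+r\,e^{2\pi in(s+\sigma)/L}+\rho(s,t).
\]
(In \cite{NN} the modulus is written as $\sqrt L\,r$, its value for an $n$-fold circle; only the argument matters for $\sigma$.) We shall see that $\hat f(n)\ne0$ for large $t$, and we take $\sigma/L$ continuous there. At earlier times any choice of the argument will do.

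\begin{thm}\label{convergence}
Every global solution of {\rm(AP)}, {\rm(LP)} or {\rm(JP)} with $A_0>0$ converges exponentially to an $n$-fold circle. More precisely, there are $c_\infty\in\R^2$, $L_\infty=2\pi nr_\infty>0$ and $\sigma_\infty\in\R/L_\infty\Z$ such that
\[
 |c(t)-c_\infty|+|r(t)-r_\infty|
 +\Bigl|\frac{\sigma(t)}{L(t)}-\frac{\sigma_\infty}{L_\infty}\Bigr|\le Ce^{-\lambda t},
\]
and, for every integer $m\ge0$,
\[
 \|\rho(\cdot,t)\|_{C^m(\R/L(t)\Z)}\le C_me^{-\lambda t}.
\]
\end{thm}

\begin{proof}
The left-hand sides are bounded on bounded time intervals, so we need only consider large $t$. Each $\partial_x^ju$ has mean zero. Hence \eqref{sup} and Lemma \ref{decay} give
\begin{equation}\label{uniform}
 \|\partial_x^ju\|_{L^\infty}\le I_{j+1}^{1/2}\le Ce^{-\lambda t}\qquad(j\ge0).
\end{equation}
Since $b(0,t)=0$, equations \eqref{velocity}--\eqref{LAD} yield
\[
 |\gamma_t(0,t)|=\frac{|u(0,t)-g|}L,\qquad
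 \theta_t(0,t)=\frac{u_x(0,t)}{L^2},\qquad
 L'=\frac{Rg-I_0}L .
\]
All three are $O(e^{-\lambda t})$ by \eqref{uniform} and Lemma \ref{start}. So $\gamma(0,t)$, $\theta(0,t)$ and $L(t)$ tend at this rate to limits $p$, $\vartheta$ and $L_\infty>0$. The curve is recovered from
\[
 \theta(x,t)=\theta(0,t)+Rx+\int_0^xu\,dy,\qquad
 \gamma(x,t)=\gamma(0,t)+L\int_0^xe^{i\theta}\,dy .
\]
Together with \eqref{uniform}, these formulas show that
\begin{equation}\label{limit}
 \|\gamma(\cdot,t)-\gamma_\infty\|_{C^m(\R/\Z)}\le Ce^{-\lambda t}\qquad(m\ge0),
\end{equation}
where
\[
 \gamma_\infty(x)=p+L_\infty\int_0^xe^{i(\vartheta+Ry)}\,dy=c_\infty+r_\infty e^{iR(x+\xi)}
\]
with $r_\infty=L_\infty/R$ and suitable $c_\infty\in\mathbb C$, $\xi\in\R$. This is an $n$-fold circle.

It remains to read off the stated estimates. We have $r=r_\infty+O(e^{-\lambda t})$, and \eqref{limit} gives
\[
 c=\int\gamma=c_\infty+O(e^{-\lambda t}),\qquad
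 \frac{\hat f(n)}{\sqrt L}=\int\gamma\,e^{-iRx}=r_\infty e^{iR\xi}+O(e^{-\lambda t}).
\]
In particular $\hat f(n)\ne0$ for large $t$. After adding a multiple of $1/n$ to $\xi$, which does not change $\gamma_\infty$, we obtain $\sigma/L=\xi+O(e^{-\lambda t})$. Set $\sigma_\infty=L_\infty\xi$. In the identity
\[
 \rho(Lx,t)=\gamma(x,t)-\bigl(c+r\,e^{iR(x+\sigma/L)}\bigr),
\]
both terms on the right are now within $O(e^{-\lambda t})$ of $\gamma_\infty$ in $C^m(\R/\Z)$. Since $\partial_s=L^{-1}\partial_x$ and $L$ is bounded away from zero, the estimate for $\rho$ follows.
\end{proof}

\begin{rem}
The hypothesis $A_0>0$ can be dropped, as Miura \cite{M} showed for (AP). Suppose that $A\le0$ for all $t\ge0$. Then $D\ge L^2>0$, while Lemma \ref{iso} and \eqref{LAD} give $D'\le-8\pi^2n$, a contradiction. Hence every global solution has positive area at some time, and Theorem \ref{convergence} applies from that time on.
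\end{rem}

\end{document}
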